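\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Stability for Fourier multipliers]{A short proof of stability in sharp $L^p$ inequalities for Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15. Secondary: 42B20, 60G44}
\keywords{Fourier multipliers, stability, Burkholder's function, obstacle problem}

\begin{abstract}
We give a short analytic proof of the stability theorem of Ba\~nuelos and Os\k{e}kowski for a class of Fourier multipliers containing the real and imaginary parts of the Beurling--Ahlfors operator, including all its optimality assertions. One convex minimization in $L^2$ takes the place of the martingale theory, and Taylor's formula supplies the remainder terms. The constants are the original ones for $p<2$ and are smaller for $p>2$.
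\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the stability theorem}

A stability estimate describes the functions for which a sharp inequality is close to an equality. In the classical examples, such as the theorem of Bianchi and Egnell \cite{BE} on Sobolev's inequality, these functions lie near the set of extremals. When there are no extremals, one may instead look for an equation which they almost satisfy. Following work of Melas on the dyadic maximal operator, Ba\~nuelos and Os\k{e}kowski \cite{BO} found such an equation for a family of Fourier multipliers $T$. It reads $|Tf|=K|f|$, where throughout this paper
$$K=p^*-1,\qquad p^*=\max\{p,p/(p-1)\},\qquad 1<p<\infty .$$

Their multipliers $T_m$ come from \cite{BBB} and have the symbols
\begin{equation}\label{defm}
m(\xi)=\frac{\int_{\mathbb S}(\xi\cdot\theta)^2\psi(\theta)\,\mu(d\theta)}{\int_{\mathbb S}(\xi\cdot\theta)^2\,\mu(d\theta)},\qquad \xi\in\R^d .
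\end{equation}
Here $\mu$ is a finite nonnegative measure on the unit sphere $\mathbb S$, $\psi$ is a complex Borel function with $|\psi|\le1$, and $0/0=0$. We shall only use that
\begin{equation}\label{defq}
m=q/a,\qquad\text{where $q$, $a$ are quadratic forms and $|q|\le a$ on $\R^d$;}
\end{equation}
the form $q$ may have complex coefficients. The main examples come from the Beurling--Ahlfors operator $B$, whose symbol is $\bar\xi/\xi$, $\xi\in\mathbb C$. Its real part $\Re B$ has the symbol $(\xi_1^2-\xi_2^2)/|\xi|^2$, which is of the form \eqref{defm}, and a rotation by $\pi/4$ gives $\Im B$. Both operators have $L^p$ norm $K$, by Nazarov and Volberg \cite{NV} and Geiss, Montgomery-Smith and Saksman \cite{GMS}.

For $\e>0$, let $\omega_p(\e)$ be the least nonnegative number such that, for all complex-valued $f\in L^p(\R^d)$,
$$\|T_mf\|_p\ge (K-\e)\|f\|_p\quad\Longrightarrow\quad \big\|\,|T_mf|-K|f|\,\big\|_p\le\omega_p(\e)\|f\|_p .$$
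We shall prove the following form of \cite[Theorem 1.1]{BO}.

\begin{theorem}\label{main}
Let $m$ be given by \eqref{defm} or, more generally, by \eqref{defq}.

(i) If $1<p<2$, then for every $\e>0$,
\begin{equation}\label{up<2}
\omega_p(\e)\le c_p\,\e^{1/2},\qquad c_p=\frac{\big(\frac p{p-1}\big)^{(3-p)/2}}{\big(1-p(1-1/p)^{p-1}\big)^{1/2}} .
\end{equation}
For $\Re B$ and $\Im B$ we also have
\begin{equation}\label{low<2}
\liminf_{\e\to0}\frac{\omega_p(\e)}{\e^{1/2}}\ge\frac1{p-1}\Big(\frac{2p}{2-p}\Big)^{1/2}.
\end{equation}
Thus neither the exponent $1/2$ nor the order $(2-p)^{-1/2}$ of $c_p$ as $p\uparrow2$ can be improved.

(ii) If $2<p<\infty$, then for every $\e>0$,
\begin{equation}\label{up>2}
\omega_p(\e)\le c_p\,\e^{1/p},\qquad c_p=(p-1)\Big(\frac{4p}{p-2}\Big)^{1/p}.
\end{equation}
For $\Re B$ and $\Im B$ we also have
\begin{equation}\label{low>2}
\liminf_{\e\to0}\frac{\omega_p(\e)}{\e^{1/p}}\ge\frac{p-1}{(p-2)^{1/p}} .
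\end{equation}
Thus the exponent $1/p$ cannot be improved, and neither can the orders of $c_p$, namely $(p-2)^{-1/p}$ as $p\downarrow2$ and $p$ as $p\to\infty$.

(iii) For $\Re B$ and $\Im B$ we have $\omega_2(\e)\ge1$ for every $\e>0$. Hence no bound $\omega_2(\e)\le c_2\e^\kappa$ with $\kappa>0$ holds for all small $\e$.
\end{theorem}

In \cite{BO} the number $4$ in \eqref{up>2} is replaced by $2e/(e-2)\approx7.57$. The correct order of the constant as $p\downarrow1$ is left open there; Remark \ref{near1} shows that it is $(p-1)^{-1}$. The separate theorem of \cite{BO} on first order Riesz transforms is not treated here.

The only earlier proof known to us is the original one. It represents $T_m$ through L\'evy processes and applies Wang's theorem \cite{W} on differentially subordinate martingales to a special function. To return from martingales to multipliers, this function must be convex in one variable. Burkholder's function \cite{Bu} lacks this property for $p>2$, so a new function has to be constructed and estimated. The lower bounds rely on approximation theorems for laminates.

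We prove directly that $F=|f|$ and $G=|T_mf|$ satisfy Burkholder's integral inequality
\begin{equation}\label{burk}
\int (G-KF)(F+G)^{p-1}\le0 .
\end{equation}
No convexity or concavity of the integrand has to be checked, so Burkholder's own function serves for all $p$. The examples are built by hand from step functions. Apart from basic real and functional analysis, we use two textbook facts: Riesz transforms are bounded on $L^p$, with some constant \cite[Chapter III]{St}, and the gradient of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}.

Several ideas are borrowed. For $B$ itself, \eqref{burk} is due to Agazzi et al.\ \cite{Ag}, in their recent solution of Iwaniec's conjecture; see also \cite{DP}. They project one component of a planar map onto the Lipschitz functions and use that the determinant is a null Lagrangian. We project onto bounded functions instead, which handles all symbols \eqref{defq} in every dimension, that of $B$ among them. The resulting decomposition solves an equation of the type studied by Br\'ezis and Strauss \cite{BS}. The idea of using such an obstacle problem in place of the Calder\'on--Zygmund decomposition is that of Ouyang, Spector and Stockdale \cite{OSS}. We claim no priority for the decomposition; see also the preprint \cite{BSD}, whose full text we have not been able to consult and which may overlap with \S\ref{upper}. The integration over levels is from Baernstein and Montgomery-Smith \cite{BM}. From \cite{BO} we keep the plan of adding a remainder to Burkholder's majorization, the form of this remainder for $p<2$, and the limiting distributions of the examples.

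In \S2 we show that \eqref{burk} implies stability on any measure space. In \S3 we prove \eqref{burk} for multipliers and construct the examples.

\section{Stability in Burkholder's integral inequality}

\subsection{Statement and method of proof}

\begin{theorem}\label{abstract}
Let $p\in(1,2)\cup(2,\infty)$ and let $F,G\ge0$ be $L^p$ functions on a measure space which satisfy \eqref{burk}. If $\e>0$ and $\|G\|_p\ge(K-\e)\|F\|_p$, then
$$\|G-KF\|_p\le c_p\,\e^{1/\max\{2,p\}}\|F\|_p,$$
with $c_p$ as in Theorem \ref{main}.
\end{theorem}

If $X$, $Y$ are $L^p$-bounded martingales and $Y$ is differentially subordinate to $X$, then $F=|X_\infty|$ and $G=|Y_\infty|$ satisfy \eqref{burk}, by \cite{Bu,W}. So this theorem also contains the corresponding martingale estimates of \cite{BO}. We shall not need them.

If $F=0$, then \eqref{burk} forces $G=0$, so we assume $\|F\|_p=1$. For $s,t\ge0$ put
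$$U_p(s,t)=\big((p-1)s-t\big)(s+t)^{p-1},\qquad \alpha_p=p(1-1/p)^{p-1}.$$
Then \eqref{burk} says that $\int U_p(G,F)\le0$ if $p<2$, and that $\int U_p(F,G)\ge0$ if $p>2$. We compare $\alpha_pU_p$ with $(p-1)^ps^p-t^p$. By homogeneity it suffices to do so for $s+t=1$, where the difference is
$$H(s)=(p-1)^ps^p-(1-s)^p-\alpha_p(ps-1),\qquad 0\le s\le1 .$$
We have $H(1/p)=H'(1/p)=0$, and
$$H''(s)=p(p-1)\big[(p-1)^ps^{p-2}-(1-s)^{p-2}\big]$$
is decreasing for $p<2$ and increasing for $p>2$. By Taylor's formula,
\begin{equation}\label{taylor}
Q(s):=\frac{H(s)}{(ps-1)^2}=\frac1{p^2}\int_0^1(1-\tau)H''(s_\tau)\,d\tau,\qquad s_\tau=\frac{1-\tau}p+\tau s .
\end{equation}
Hence $Q$ is monotone in the same direction as $H''$. Since $Q(0)=\alpha_p-1$, we obtain
\begin{equation}\label{Q}
Q\le\alpha_p-1\quad\text{if }p<2,\qquad\qquad Q\ge\alpha_p-1\quad\text{if }p>2 .
\end{equation}
We also record that
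\begin{equation}\label{alpha}
\alpha_2=1,\qquad \frac d{dp}\log\alpha_p=\frac2p+\log\Big(1-\frac1p\Big).
\end{equation}
In particular $1-\alpha_p\sim(1-\log2)(2-p)$ as $p\uparrow2$, which gives the order of $c_p$ stated in Theorem \ref{main}(i).

\subsection{Proof of Theorem \ref{abstract} for $1<p<2$}

By the weighted arithmetic-geometric mean inequality, $\alpha_p=p^{2-p}(p-1)^{p-1}<(2-p)p+(p-1)^2=1$. The homogeneous form of \eqref{Q} is
\begin{equation}\label{maj<2}
t^p-(p-1)^ps^p+\alpha_pU_p(s,t)\ge(1-\alpha_p)\frac{((p-1)s-t)^2}{(s+t)^{2-p}},
\end{equation}
where the right side is $0$ at the origin. Put $(s,t)=(G,F)$ and integrate. Since $1-x^p\le p(1-x)$ for $x\ge0$,
$$(1-\alpha_p)\int\frac{((p-1)G-F)^2}{(F+G)^{2-p}}\le1-(p-1)^p\|G\|_p^p\le p(p-1)\e .$$
The first inequality also shows that $\|G\|_p\le K$, so $\|F+G\|_p\le p/(p-1)$. By H\"older's inequality,
$$\|(p-1)G-F\|_p^2\le\|F+G\|_p^{2-p}\int\frac{((p-1)G-F)^2}{(F+G)^{2-p}}\le\Big(\frac p{p-1}\Big)^{2-p}\,\frac{p(p-1)\e}{1-\alpha_p}.$$
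Division by $(p-1)^2$ gives $\|G-KF\|_p^2\le c_p^2\e$. \qed

\subsection{Proof of Theorem \ref{abstract} for $2<p<\infty$}

We claim that
\begin{equation}\label{maj>2}
(p-1)^ps^p-t^p-\alpha_pU_p(s,t)\ge\frac{p-2}{2p}\,\big|(p-1)s-t\big|^p,
\end{equation}
that is, $H(s)\ge\frac{p-2}{2p}|ps-1|^p$ on $[0,1]$. Since $\log(1-x)\ge-x-x^2$ on $[0,1/2]$, the derivative in \eqref{alpha} is at least $1/p^2$ for $p\ge2$. Hence $\alpha_p-1\ge\log\alpha_p\ge\frac12-\frac1p$. For $s\le1/p$ we have $|ps-1|\le1$, and the claim follows from \eqref{Q}. For $s\ge1/p$, both $1-s$ and $ps-1$ are at most $(p-1)s$, so
$$H''(s)\ge p(p-1)\big[(p-1)^2-1\big]\big((p-1)s\big)^{p-2}\ge p^2(p-1)(p-2)(ps-1)^{p-2}.$$
Two integrations from $1/p$ give $H(s)\ge\frac{p-2}p(ps-1)^p$, and \eqref{maj>2} is proved.

Now put $(s,t)=(F,G)$ and integrate:
$$\frac{p-2}{2p}\|G-KF\|_p^p\le K^p-\|G\|_p^p\le pK^{p-1}\e\le2K^p\e .$$
This is the required estimate. \qed

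\section{Proof of the theorem for Fourier multipliers}

\subsection{Proof of the inequalities \eqref{up<2} and \eqref{up>2}}\label{upper}

Let $m=q/a$ be as in \eqref{defq} and write $T=T_m$. In suitable linear coordinates $a=\xi_1^2+\dots+\xi_r^2$, and $|q|\le a$ forces $q$ to depend on $\xi_1,\dots,\xi_r$ only. Thus $T$ is a linear combination of second order Riesz transforms in $r$ of the variables, and it is bounded on $L^p$.

Fix $\delta>0$, and let $L$ and $S$ be the multipliers with the symbols
$$\ell(\xi)=a(\xi)+\delta(1+|\xi|^2)\qquad\text{and}\qquad q(\xi)/\ell(\xi).$$
Then $L^{-1}$ maps $L^2$ to $W^{2,2}$ and $S$ is a contraction on $L^2$. Moreover, $L$, $SL$ and $S^*L$ are differential operators of order at most two. We use the real inner product $\langle f,g\rangle=\Re\int f\bar g$ on complex-valued functions.

\begin{lemma}\label{dec}
For $h\in L^2(\R^d)$ and $\lambda>0$ there are $g,b\in L^2(\R^d)$ and a measurable set $\Omega$ such that $h=g+b$, $\langle g,b\rangle\ge0$ and, almost everywhere,
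$$|g|\le\lambda\ \text{ on }\R^d,\qquad |g|=\lambda\ \text{ on }\Omega,\qquad b=Sb=S^*b=0\ \text{ off }\Omega .$$
\end{lemma}

\begin{proof}
Let $g$ minimize the continuous convex functional $k\mapsto\langle L^{-1}(h-k),h-k\rangle$ on the bounded, closed and convex set
$$\mathcal C=\{k\in L^2:\ |k|\le\lambda\text{ a.e.},\ \|k\|_2\le\|h\|_2+1\}.$$
Put $b=h-g$, $v=L^{-1}b\in W^{2,2}$ and $\Omega=\{v\ne0\}$. The first derivatives of $v$ vanish almost everywhere off $\Omega$, and therefore so do the second ones. Hence the same is true of $b=Lv$, $Sb=SLv$ and $S^*b=S^*Lv$.

By minimality,
\begin{equation}\label{var}
\langle v,k-g\rangle\le0\qquad\text{for all }k\in\mathcal C .
\end{equation}
For $\tau>0$ the operator $e^{-\tau L}$ is convolution with a Gaussian of mass less than $1$, so we may take $k=e^{-\tau L}g$. This gives $\langle\tau^{-1}(v-e^{-\tau L}v),g\rangle\ge0$, and $\tau\to0$ yields $\langle b,g\rangle\ge0$. In particular $\|g\|_2\le\|h\|_2$. Therefore $k=g+\tau(\lambda-|g|)v/(1+|v|)$ belongs to $\mathcal C$ for small $\tau>0$. Now \eqref{var} gives $\int(\lambda-|g|)|v|^2/(1+|v|)\le0$, so $|g|=\lambda$ almost everywhere on $\Omega$.
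\end{proof}

We apply the decomposition to the function
$$E_\lambda(s,t)=\big(s^2-(t-\lambda)^2\big)\chi_{\{s+t>\lambda\}},\qquad s,t\ge0,$$
which, up to a quadratic term, goes back to Burkholder and \v{S}ver\'ak (see \cite{BM}).

\begin{lemma}\label{level}
For $f\in L^2(\R^d)$ and $\lambda>0$,
$$\int E_\lambda(|f|,|Tf|)\ge0\qquad\text{and}\qquad\int E_\lambda(|Tf|,|f|)\ge\|Tf\|_2^2-\|f\|_2^2 .$$
\end{lemma}

\begin{proof}
By Plancherel's theorem, $Sf\to Tf$ in $L^2$ as $\delta\to0$. Since $E_\lambda$ is continuous and $|E_\lambda(s,t)|\le(s+t)^2$, it suffices to prove both inequalities for $S$.

Observe that $E_\lambda(s,t)\ge s^2-(t-\lambda)^2$ always, and that $E_\lambda(s,t)\ge0$ when $t\le\lambda$. In Lemma \ref{dec} we have $\big||h|-\lambda\big|\le|b|$ on $\Omega$ and $|h|\le\lambda$ off $\Omega$. Consequently,
\begin{equation}\label{key}
\int E_\lambda(|u|,|h|)\ge\|u\chi_\Omega\|_2^2-\|b\|_2^2\qquad\text{for every }u\in L^2 .
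\end{equation}
For the first inequality take $h=Sf$ and $u=f$. As $S^*b$ vanishes off $\Omega$,
$$\|b\|_2^2\le\langle g+b,b\rangle=\langle f,S^*b\rangle\le\|f\chi_\Omega\|_2\|b\|_2,$$
so the right side of \eqref{key} is nonnegative. For the second take $h=f$ and $u=Sf$. As $Sf=Sg$ off $\Omega$, the right side of \eqref{key} is at least
\[\|Sf\|_2^2-\|g\|_2^2-\|b\|_2^2\ge\|Sf\|_2^2-\|f\|_2^2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of \eqref{up<2} and \eqref{up>2}]
We have the identities
\begin{equation}\label{mellin}
\frac{2\,U_p(s,t)}{p(p-1)(p-2)}=
\begin{cases}
\displaystyle\int_0^\infty\lambda^{p-3}E_\lambda(s,t)\,d\lambda&\text{if }p>2,\\[3mm]
\displaystyle\int_0^\infty\lambda^{p-3}\big(E_\lambda(s,t)-s^2+t^2\big)\,d\lambda&\text{if }1<p<2 .
\end{cases}
\end{equation}
Indeed, by homogeneity we may take $s+t=1$. Then $E_\lambda(s,t)=(s-t+2t\lambda-\lambda^2)\chi_{\{\lambda<1\}}$, and either integral equals
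$$\frac{s-t}{p-2}+\frac{2t}{p-1}-\frac{s+t}p=\frac{2((p-1)s-t)}{p(p-1)(p-2)} .$$
The same computation bounds the integrals of the absolute values by $C_p(s+t)^p$. Hence, for $f\in L^2\cap L^p$, Fubini's theorem and Lemma \ref{level} give
$$\int U_p(|f|,|Tf|)\ge0\quad\text{if }p>2,\qquad\qquad\int U_p(|Tf|,|f|)\le0\quad\text{if }p<2 .$$
By density this holds for all $f\in L^p$. Thus $F=|f|$ and $G=|Tf|$ satisfy \eqref{burk}, and Theorem \ref{abstract} applies.
\end{proof}

\subsection{Sharpness of Theorem \ref{main}}

By rotation it suffices to consider $T=\Re B$. Call a finitely supported probability measure $\nu$ on $[0,\infty)^2$ \emph{attainable} if there are real step functions $f$, $g$ vanishing off $[0,1]^2$, such that $(|f|,|g|)$ has distribution $\nu$ on $[0,1]^2$ and $\|Tf-g\|_p$ is as small as we please. Here a step function is a finite linear combination of indicators of rectangles $I\times J$. The point mass at the origin is attainable.

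The next lemma is an instance of the familiar method of fast oscillations; compare \cite{Bo,BSV,GMS}.

\begin{lemma}\label{split}
Let $z$ be an atom of an attainable measure. Suppose that $z=\tau z'+(1-\tau)z''$, where $0<\tau<1$, $z',z''\in\R^2$ and $z'-z''=c(1,\sigma)$ with $c\in\R$, $\sigma=\pm1$. Move the fraction $\tau$ of the mass of $z$ to $z'$ and the rest to $z''$, and replace all coordinates by their absolute values. Then the resulting measure is attainable.
\end{lemma}

\begin{proof}
The part of $[0,1]^2$ where $(|f|,|g|)=z$ consists of finitely many disjoint rectangles on which $(f,g)$ is constant. Let $I\times J$ be one of them. The hypothesis on $z,z',z''$ is invariant under changes of sign of the coordinates, so we may assume that $(f,g)=z$ there. We add $c(\phi,\sigma\phi)$ to $(f,g)$, where $\phi$ is a step function equal to $1-\tau$ on the fraction $\tau$ of $I\times J$, to $-\tau$ on the rest of it, and to $0$ elsewhere. It remains to make $\|T\phi-\sigma\phi\|_p$ small. Exchanging $x_1$ and $x_2$ changes the sign of $T$, so let $\sigma=1$.

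Divide $I$ into $N$ equal intervals. On each of them let $\varphi_N=1-\tau$ on the concentric subinterval of relative length $\tau$, and $\varphi_N=-\tau$ on the remainder. Put $\varphi_N=0$ off $I$. On each of the $N$ intervals $\varphi_N$ is orthogonal to affine functions, so $\varphi_N=\Psi_N''$, where $\Psi_N$ vanishes off $I$ and $|\Psi_N|\le(|I|/N)^2$. Let $\zeta\in C_0^\infty(\R)$ and $u=\Psi_N(x_1)\zeta(x_2)$. The identity $T\Delta u=u_{11}-u_{22}$ can be written as
$$Tu_{11}-u_{11}=-Tu_{22}-u_{22}.$$
Therefore $\phi=\varphi_N(x_1)\chi_J(x_2)$ satisfies
$$\|T\phi-\phi\|_p\le C\big(\|\chi_J-\zeta\|_p+N^{-2}\|\zeta''\|_p\big),$$
with $C$ depending only on $p$ and $I$. Choose $\zeta$ close to $\chi_J$, and then $N$ large.
\end{proof}

One family of examples gives all the lower bounds. It is a condensed version of the martingale in \cite[\S2.2]{BO}.

\begin{lemma}\label{example}
Let $1<p<\infty$, $w\ge0$ and $0\le\eta<1$. There are real functions $f_j\in L^p(\R^2)$ such that, for each of the three functions $\Phi(x,y)=x^p$, $y^p$ and $|y-Kx|^p$,
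$$\int\Phi(|f_j|,|Tf_j|)\longrightarrow w\big(\Phi(1,0)+\Phi(0,1)\big)+A_\eta\Phi,$$
where $A_\eta\Phi=\frac12\Phi(1+\eta,K-\eta)+\frac12\Phi(1-\eta,K+\eta)$.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume $w>0$. For small $\delta>0$ put
$$z=(\delta,1-\delta),\qquad z_*=\Big(\frac1p,1-\frac1p\Big),\qquad r=\frac1{1-2\delta}.$$
Starting from the origin, we apply Lemma \ref{split} to the splittings
\begin{align*}
(0,0)&=\tfrac12(\tfrac12,\tfrac12)+\tfrac12(-\tfrac12,-\tfrac12),\\
(\tfrac12,\tfrac12)&=\beta z+(1-\beta)(1,0),&&\beta=1/(2-2\delta),\\
z&=\tau\, r(-\delta,1-\delta)+(1-\tau)z_*,&&\tau=(1-p\delta)/(1+pr\delta).
\end{align*}
The last two take place on the line $x+y=1$. The third sends the mass of $z$ to $rz$ and $z_*$, and we repeat it, dilated, at $rz,r^2z,\dots,r^{n-1}z$. If $p<2$, we exchange the two coordinates in all these splittings. Thus $z_*=(1,K)/p^*$ for every $p$. Finally, we split each atom $r^kz_*$ evenly between the points $r^k(1\pm\eta,K\mp\eta)/p^*$. The resulting attainable measure $\nu$ satisfies
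$$\int\Phi\,d\nu=(1-\beta)\Phi(z_0)+\beta(\tau r^p)^n\Phi(z)+\beta(1-\tau)\sum_{k=0}^{n-1}(\tau r^p)^k\,\frac{A_\eta\Phi}{(p^*)^p},$$
where $z_0=(1,0)$ for $p\ge2$ and $z_0=(0,1)$ for $p<2$.

As $\delta\to0$, we have $1-\tau=2p\delta+O(\delta^2)$ and $\tau r^p=1+O(\delta^2)$. Take $n=\lfloor(p^*)^p/(w(1-\tau))\rfloor=O(1/\delta)$. Then $(\tau r^p)^k\to1$ uniformly in $k\le n$, and hence
$$2w\int\Phi\,d\nu\longrightarrow w\big(\Phi(1,0)+\Phi(0,1)\big)+A_\eta\Phi .$$
If $f$, $g$ are as in the definition of attainability, then $\int\Phi(|f|,|g|)=\int\Phi\,d\nu$. By the triangle inequality in $L^p$, we may replace $g$ by $Tf$ with an arbitrarily small error. It remains to multiply $f$ by $(2w)^{1/p}$.
\end{proof}

\begin{proof}[Proof of \eqref{low<2}, \eqref{low>2} and (iii)]
For the functions of Lemma \ref{example} put
$$\e_0=K-\lim_j\frac{\|Tf_j\|_p}{\|f_j\|_p},\qquad D=\lim_j\frac{\big\|\,|Tf_j|-K|f_j|\,\big\|_p}{\|f_j\|_p}.$$
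Then $\omega_p(\e)\ge D$ whenever $\e>\e_0$.

If $p<2$, take $w=0$ and let $\eta\to0$. Up to $O(\eta^4)$, the limits of $\|f_j\|_p$ and $\|Tf_j\|_p$ are $1+\frac{p-1}2\eta^2$ and $K\big(1+\frac{p-1}2\eta^2K^{-2}\big)$. Since $K=1/(p-1)$, we get
$$\e_0\sim\frac{p(2-p)}2\,\eta^2,\qquad D\sim\frac p{p-1}\,\eta,$$
and \eqref{low<2} follows.

If $p\ge2$, take $\eta=0$. Then
$$(K-\e_0)^p=\frac{K^p+w}{1+w},\qquad D^p=\frac{w(K^p+1)}{1+w}.$$
For $p=2$ and $w=1$ this gives $\e_0=0$ and $D=1$, which is (iii). For $p>2$ and $w\to0$ it gives
$$\frac{\e_0}w\to\frac{K^p-1}{pK^{p-1}}\le K-1=p-2,\qquad \frac{D^p}w\to K^p+1,$$
and \eqref{low>2} follows. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}\label{near1}
Formula \eqref{taylor} also determines the order of the best constant as $p\downarrow1$. Let $p\le6/5$ and $\rho=(p-1)s+(1-s)\in[p-1,1]$. We have $1-s_\tau\le\rho$ and $s_\tau^{p-2}\le1/s_\tau\le p/(1-\tau)$, so
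$$-Q(s)\ge\frac{p-1}p\Big(\frac{\rho^{p-2}}2-p(p-1)^p\Big)\ge\frac{p-1}{4p}\,\rho^{p-2}.$$
Hence the right side of \eqref{maj<2} may be replaced by $\frac{p-1}{4p}((p-1)s-t)^2((p-1)s+t)^{p-2}$. Since $\|(p-1)G+F\|_p\le2$, the same use of H\"older's inequality gives $\|(p-1)G-F\|_p^2\le8p^2\e$. Thus $\omega_p(\e)\le4(p-1)^{-1}\e^{1/2}$ for $p\le6/5$, and by \eqref{low<2} the order $(p-1)^{-1}$ is optimal.
\end{remark}

\end{document}
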